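\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{What can empty spacetime remember?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Meschini and Lehto conjectured that the points of empty spacetime, although all alike, might reveal themselves through quantum correlations: a field carried to another point and back would keep a memory of the trip, and this memory would show at long range. We determine which correlations diffeomorphism invariance permits. In every unitary representation of the diffeomorphism group, or of a local extension of it that allows for memory, the projections onto the vectors invariant in two holes obey $P_UP_V=P_{U\cup V}$. It follows that, in an invariant state, no round trip affects any correlation between disjoint regions; that two regions can be entangled exactly when neither can be moved off itself; and that, in a simply connected space, the Wilson loops of links measure a single integer.
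\end{abstract}

\section{Introduction}\label{Int}
The hole argument deprived spacetime points of their identity, yet every field theory still relies on them to say where its fields are. Does anything observable remain of these points once matter and metric have been taken away?

Meschini and Lehto (2006), who call the bare points the \emph{geometric ether}, noted that the hole argument requires only that points be indistinguishable, and that in quantum theory indistinguishable things can still be correlated. They proposed a test. A field pushed forward from one point to another and then pulled back might return altered, and the alteration would appear as long-range correlations in the line element. They offered this as a conjecture, without a model. They also asked from what observable the capacity of spacetime to localize fields derives.

This article answers both questions for quantum theories whose quantities are localized on a smooth manifold. No dynamics or particular field algebra is assumed. The Hilbert space need not be separable, nor the action of diffeomorphisms continuous. We do not even assume that a pull-back undoes a push-forward, since that would exclude the proposal by definition. One identity (Theorem~\ref{T1}) leads to four results.
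\begin{itemize}
\item[(i)] The action of the diffeomorphisms defines by itself an observable of \emph{location}, whose values are closed subsets of spacetime (Theorem~\ref{T2}).
\item[(ii)] In an invariant state, two regions are correlated only through their intersection and through global invariants. A field can return altered from a round trip, but the alteration never shows in its correlation with a disjoint region (Theorem~\ref{T3}). The proposed long-range signal is therefore absent.
\item[(iii)] Empty spacetime can nevertheless carry quantum correlations. Two disjoint compact regions can be entangled if and only if neither can be displaced from itself (Theorem~\ref{T4}).
\item[(iv)] Parallel transport round closed loops detects neither knotting nor linking. For unitary connections on a simply connected manifold we find all the link invariants that invariant measures produce (Theorem~\ref{T5}). This solves, in that setting, the link case of a problem of Baez (1994).
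\end{itemize}

\section{The exchangeable ether}\label{EE}
The question of how things that are all alike can be correlated goes back to de Finetti (1937). He found that an infinite sequence of random variables whose law is unchanged by permutations is a mixture of independent sequences. St{\o}rmer (1969) proved the counterpart for infinite tensor products of quantum systems. K\"ostler (2010) obtained a form of conditional independence without commutativity, and K\"ostler, Krishnan, and Wills (2020) related Markov properties to the fixed-point algebras of the Thompson monoid.

These theorems already suggest what to expect of isolated points, which diffeomorphisms permute freely in dimension two or more. They do not cover arbitrary regions, which may be linked, may touch, or may admit no disjoint copies at all. From this tradition we borrow one device: if two nested projections of a vector have the same length, then they coincide (Kallenberg, 2005, Lemma~1.3).

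Unitary representations of diffeomorphism groups were built on configurations of points by Vershik, Gel'fand, and Graev (1975). Goldin, Menikoff, and Sharp (1980) derived particle statistics from such representations, and Friedman and Sorkin (1980) showed that a full rotation can act non-trivially on states of pure gravity. That a round trip may leave a trace is thus well established. What is at issue is whether the trace can be seen from afar.

Fredenhagen and Haag (1987) formulated algebraic quantum field theory on a manifold without metric. Two later results on invariant states stand out. Lewandowski, Oko{\l}\'ow, Sahlmann, and Thiemann (2006) proved the uniqueness of the invariant state on one particular algebra, that of holonomies and fluxes. Fewster and Verch (2012) excluded a covariantly preferred state for non-trivial theories on Lorentzian spacetimes, under hypotheses that include dynamical locality and the Reeh--Schlieder property. On the conceptual side, Kabel et al.\ (2024) extended the hole argument to superposed geometries.

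Meanwhile, Baez (1993; 1994, Problem~4) had asked which invariants of loops arise from diffeomorphism-invariant measures on connections. Sawin proved that those of Chern--Simons theory do not (see Baez, 1994).

The closest mathematical precedents for Theorems~\ref{T1} and~\ref{T2} concern other groups. Dudko and Medynets (2013) used the projections onto vectors fixed by local subgroups to classify characters of groups acting on the Cantor set. A recent preprint (``Thompson's group factor,'' 2026) shows, for the representations it studies, that projections attached to overlapping local subgroups of Thompson's group $F$ commute, and it extracts equivariant data in $[0,1]$ from their joint spectrum. The passage from commuting projections to a random closed set is also familiar from the theory of noises (Tsirelson, 2004). To our knowledge, the identity for arbitrary representations of diffeomorphism groups is new, as are the consequences listed above.

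\section{The quantum ether}\label{QE}
Let $M$ be a smooth, second countable manifold of positive dimension without boundary. For an open set (a \emph{hole}) $U$, let $G(U)$ be the group of diffeomorphisms joined to the identity by an isotopy with compact support in $U$. The fragmentation lemma (Banyaga, 1997, Ch.~2) states that $G(\bigcup_iU_i)$ is generated by the groups $G(U_i)$.

To leave room for memory, we distinguish an operation performed on the fields from the motion of points that it effects. By a \emph{transport} we mean a group $\Gamma$, with a subgroup $\Gamma(U)$ for each hole and a homomorphism $\gamma\mapsto\bar\gamma$ to $G(M)$, such that:
\begin{itemize}
\item[(a)] $\Gamma(M)=\Gamma$, the group $\Gamma(\emptyset)$ is trivial, and $\Gamma(\bigcup_iU_i)$ is generated by the $\Gamma(U_i)$;
\item[(b)] $\gamma\,\Gamma(U)\,\gamma^{-1}=\Gamma(\bar\gamma U)$;
\item[(c)] the image of $\Gamma(U)$ is $G(U)$.
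\end{itemize}
Ordinary covariance is the case $\Gamma=G(M)$. In general, if $\gamma$ effects $\phi$ and $\gamma'$ effects $\phi^{-1}$, the round trip $\gamma'\gamma$ moves no point but need not be the identity.

A quantum theory supplies a unitary representation $\pi$ of $\Gamma$, and we write $\alpha_\gamma(A)=\pi(\gamma)A\pi(\gamma)^{-1}$. A bounded operator $A$ is \emph{localized} in a closed set $K$ if $\alpha_\gamma(A)=A$ for all $\gamma\in\Gamma(M\setminus K)$. This asks only that operations performed elsewhere leave $A$ alone. By (b), $\alpha_\gamma(A)$ is localized in $\bar\gamma K$ for every $\gamma\in\Gamma$.

Memory does occur in this framework. Let $\Gamma(U)=C_c^\infty(U,\mathbb R)\rtimes G(U)$ act on square-integrable half-densities by $\psi\mapsto e^{i\theta}\phi_*\psi$, and hence on their fermionic Fock space. The vacuum is invariant, and the creation operator $a^*(\psi)$ is localized in the support of $\psi$. A round trip turns it into $a^*(e^{i\theta}\psi)$.

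Now let $P_U$ be the orthogonal projection onto the vectors fixed by $\Gamma(U)$, and put $P=P_M$. Conditions (a) and (b) give
\begin{equation}\label{basic}
\operatorname{ran}P_{\bigcup_iU_i}=\bigcap_i\operatorname{ran}P_{U_i},
\qquad \alpha_\gamma(P_U)=P_{\bar\gamma U}.
\end{equation}
In particular, a larger hole has a smaller projection. The groups of two overlapping holes do not commute. Their projections, however, always do.

\begin{theorem}\label{T1}
In every unitary representation of a transport, and for all holes $U$ and $V$,
\begin{equation}\label{main}
P_UP_V=P_{U\cup V}.
\end{equation}
\end{theorem}

\begin{proof}
Let $B$ be a round open ball in a chart that also contains the corresponding closed ball, and let $\xi$ be fixed by $\Gamma(V)$. We first show that $P_B\xi$ is fixed by $\Gamma(V)$. By (a), it suffices to find for each $x\in V$ an open neighbourhood $W\subset V$ such that $\Gamma(W)$ fixes $P_B\xi$.

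If $x\in B$, take $W=B\cap V$. If $x\notin\overline B$, take $W=V\setminus\overline B$. Each $\gamma\in\Gamma(W)$ then has $\bar\gamma B=B$, so $\pi(\gamma)$ commutes with $P_B$, and it fixes $\xi$.

There remains the case $x\in\partial B$. Multiply the outward radial vector field of the chart by a non-negative bump function, supported in a small neighbourhood of $x$ within $V$ and positive at $x$. Let $\phi\in G(V)$ be the time-one map. The backward flow never increases the radius, and strictly decreases it at $x$. Hence $B\subset\phi B$ and $x\in\phi B$. Choose $\gamma\in\Gamma(V)$ with $\bar\gamma=\phi$. Since $\gamma$ fixes $\xi$,
\[
P_{\phi B}\,\xi=\pi(\gamma)P_B\pi(\gamma)^{-1}\xi=\pi(\gamma)P_B\xi .
\]
Thus $P_{\phi B}\xi$ and $P_B\xi$ have the same length. As $P_{\phi B}\le P_B$,
\[
\|P_B\xi-P_{\phi B}\xi\|^2=\|P_B\xi\|^2-\|P_{\phi B}\xi\|^2=0 .
\]
So $P_B\xi$ is fixed by $\Gamma(\phi B)$, and we may take $W=\phi B\cap V$.

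We have shown that $P_BP_V=P_VP_BP_V$. The right side is self-adjoint, so $P_V$ commutes with $P_B$ and preserves its range. Any hole $U$ is a union of such balls, so by (\ref{basic}) $P_V$ preserves the range of $P_U$. Hence $P_U$ and $P_V$ commute. Their product projects onto the intersection of their ranges, which is the range of $P_{U\cup V}$.
\end{proof}

The questions ``Are the points of this hole all alike?'' can therefore be asked of all holes at once. The answers fit together into a subset of spacetime. We give the family of closed sets $S\subset M$ the $\sigma$-algebra generated by the events $\{S\cap U=\emptyset\}$.

\begin{theorem}\label{T2}
There is a unique projection-valued measure $\Sigma$ on the closed subsets of $M$ such that $\Sigma\{S\cap U=\emptyset\}=P_U$ for every hole $U$. It takes values in the von Neumann algebra generated by $\pi(\Gamma)$, and $\alpha_\gamma(\Sigma(\Delta))=\Sigma(\bar\gamma\Delta)$ for every event $\Delta$.
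\end{theorem}

\begin{proof}
Take a countable base $(B_n)$ of relatively compact open sets. The projections $P_{B_n}$ commute and lie in the said algebra. They therefore have a joint spectral measure $Q$ on the sequences $t\in\{0,1\}^{\mathbb N}$, with $Q\{t_n=1\}=P_{B_n}$.

Suppose that $F$ is finite and $B_m\subset\bigcup_{n\in F}B_n$. By (\ref{main}), the event that $t_n=1$ for all $n\in F$ while $t_m=0$ has measure $\big(\prod_{n\in F}P_{B_n}\big)(1-P_{B_m})=0$. Discard these countably many null events, and put
\[
S(t)=M\setminus\bigcup_{n:\,t_n=1}B_n .
\]
Then $S(t)$ misses $U$ if and only if $t_m=1$ for every $m$ with $\overline{B_m}\subset U$. Necessity follows from the compactness of $\overline{B_m}$, and sufficiency from the fact that these $B_m$ cover $U$. By (\ref{basic}) this event has measure $P_U$, so the image of $Q$ under $t\mapsto S(t)$ is the required measure.

The generating events are closed under finite intersections, which gives uniqueness. Covariance follows from uniqueness and (\ref{basic}).
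\end{proof}

Three examples show what $S$ is. For one particle, described by half-densities, a vector $\psi$ fixed by $G(U)$ vanishes on $U$, because the finite measure $|\psi|^2$ must give equal weight to infinitely many disjoint copies of each small ball in $U$. Here $S$ is the position of the particle. If instead an orthonormal basis is labelled by embedded graphs (in dimension at least two), every graph meeting $U$ has an infinite $G(U)$-orbit, and $S$ is the graph. If the basis is labelled by metrics, every orbit of a non-empty hole is infinite, and $S=M$.

This is the observable of localization that was asked for, and it is built from the diffeomorphisms alone. The placement of $S$ in $M$ is a matter of gauge. Its measurable invariant properties, such as being empty or consisting of $n$ points, commute with $\pi(\Gamma)$ and with every invariant operator, and so are superselected.

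\section{The topological ether}\label{TE}
We call a state \emph{empty} in a hole $H$ if its vector $\Omega$ is fixed by $\Gamma(H)$, or equivalently if $S$ is certain to miss $H$. This expresses the premise that the points of $H$ are physically alike.\footnote{Mixed states are included. An invariant state on an algebra of observables is represented by an invariant vector through the Gelfand--Naimark--Segal construction.} A hole is itself a manifold with a transport, so from now on we take $M=H$. Whatever lies outside the hole then counts as localized in the empty set. We write
\[
\omega(A)=\langle\Omega,A\Omega\rangle,\qquad E(A)=PAP .
\]
The map $E$ is positive, and $E(\alpha_\gamma(A))=E(A)$ for every $\gamma$.

\begin{theorem}\label{T3}
If $A$ and $B$ are localized in closed sets $K$ and $L$, then
\begin{equation}\label{markov}
E(AB)=PA\,P_{M\setminus(K\cap L)}\,BP .
\end{equation}
If each $A_i$ is localized in $K_i$, and $\gamma_1,\dots,\gamma_n$ are any operations for which the sets $\bar\gamma_iK_i$ are pairwise disjoint, then
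\begin{equation}\label{law}
E\big(\alpha_{\gamma_1}(A_1)\cdots\alpha_{\gamma_n}(A_n)\big)=E(A_1)\cdots E(A_n).
\end{equation}
\end{theorem}

\begin{proof}
The operator $A$ commutes with $\pi(\Gamma(M\setminus K))$ and hence with $P_{M\setminus K}$. Therefore $PA=PAP_{M\setminus K}$, and likewise $BP=P_{M\setminus L}BP$. Multiplying these and applying (\ref{main}) gives (\ref{markov}). For disjoint $K$ and $L$ it reads $E(AB)=E(A)E(B)$. A product is localized in the union of the regions of its factors, so (\ref{law}) follows by induction and the invariance of $E$.
\end{proof}

Equation (\ref{markov}) resembles the Markov property of Nelson (1973), except that here it follows from symmetry and no operators are assumed to commute. Equation (\ref{law}) strengthens the hole argument. Invariance says that all regions may be moved \emph{together}. We now find that each may be moved \emph{separately}, even through the others.

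The proposed test can now be evaluated. Let $\gamma$ be a round trip, and let $B$ be localized in a region disjoint from that of $A$, for instance at the point visited. Then
\begin{equation}\label{nomemory}
\omega(\alpha_\gamma(A)B)=\omega(AB),
\end{equation}
even if $\alpha_\gamma(A)\neq A$. A comparison made on the spot may reveal a memory, as in the Fock example, but no correlation at a distance does. Moreover, the connected correlation is
\[
\omega(AB)-\omega(A)\omega(B)=\big\langle A^*\Omega,\,\big(P-|\Omega\rangle\langle\Omega|\big)B\Omega\big\rangle .
\]
It does not depend on where the two regions are placed, so long as they stay disjoint, and it vanishes if $\Omega$ spans the invariant vectors.\footnote{Boundedness plays no part in these two statements. By (\ref{main}), $\langle\xi,\eta\rangle=\langle\xi,P\eta\rangle$ whenever $\xi$ and $\eta$ are fixed by $\Gamma(M\setminus K)$ and $\Gamma(M\setminus L)$ with $K\cap L=\emptyset$. This applies to the vectors obtained from $\Omega$ by line-element operators at two distinct points, whenever those vectors exist.}

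The conclusion is stable under a slight breaking of the symmetry. Let $\Psi$ be any unit vector, and let $p=1-\|P\Psi\|^2$ be the probability that $S\neq\emptyset$. If $p<1$, the state $\Psi$ differs from the empty state $P\Psi/\|P\Psi\|$ by $2\sqrt p$ in trace norm. Using this twice with (\ref{nomemory}),
\[
\big|\langle\Psi,\alpha_\gamma(A)B\Psi\rangle-\langle\Psi,AB\Psi\rangle\big|\le4\sqrt p\,\|A\|\,\|B\| ,
\]
and the bound is trivial for $p=1$. A signal of size $\delta$ between operators of unit norm would thus show that the hole is \emph{occupied} with probability at least $\delta^2/16$.

Can the correlations that remain be quantum-mechanical? To speak of entanglement one needs subsystems. By a \emph{local theory} we mean a representation of a transport with an empty state, together with a unital $C^*$-algebra $\mathcal A(K)$ of operators localized in each compact set $K$. These algebras are to grow with $K$, to satisfy $\alpha_\gamma(\mathcal A(K))=\mathcal A(\bar\gamma K)$, and to commute for disjoint sets. We call $K$ \emph{displaceable} if $\phi K\cap K=\emptyset$ for some $\phi\in G(M)$.\footnote{The idea that operators which can be moved apart must commute on a protected subspace is familiar from topological codes (Kitaev, 2003; Bravyi \& Terhal, 2009). Here the operators need not preserve the subspace, and it is (\ref{law}) that makes the idea applicable.}

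\begin{theorem}\label{T4}
Let $K_1,\dots,K_n$ be disjoint non-empty compact sets, and let $D$ be the set of indices of the displaceable ones. In every local theory, the joint state of these regions is a pointwise limit of finite mixtures
\begin{equation}\label{mix}
\sum_zp_z\;\tau_z\otimes\bigotimes_{i\in D}\sigma_{i,z},
\end{equation}
where $\sigma_{i,z}$ is a state of the $i$th region and $\tau_z$ is a joint state of the non-displaceable regions.

Conversely, every state of the form (\ref{mix}) on a tensor product of $n$ full matrix algebras occurs in some local theory, with the $i$th factor contained in $\mathcal A(K_i)$. In particular, two regions can be entangled if and only if neither is displaceable.
\end{theorem}

\begin{proof}
Let $i\in D$, let $\bar\gamma$ displace $K_i$, and let $A,A'\in\mathcal A(K_i)$. By (\ref{law}),
\[
E(A)E(A')=E(A\,\alpha_\gamma(A'))=E(\alpha_\gamma(A')\,A)=E(A')E(A).
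\]
The images under $E$ of the algebras of disjoint regions commute for the same reason. Hence the $E(\mathcal A(K_i))$ with $i\in D$ generate a commutative unital $C^*$-algebra $C(Z)$ on the range of $P$. Its spectral measure $e$ commutes with $E(B)$ for every $B$ in the algebra generated by the remaining regions. For each $z\in Z$, the formula $\sigma_{i,z}(A)=E(A)(z)$ defines a state on $\mathcal A(K_i)$, and (\ref{law}) gives
\[
\omega\Big(B\prod_{i\in D}A_i\Big)=\int_Z\prod_{i\in D}\sigma_{i,z}(A_i)\;\langle\Omega,E(B)\,e(\mathrm dz)\Omega\rangle .
\]
For a Borel set $\Delta\subset Z$, the functional $B\mapsto\langle e(\Delta)\Omega,E(B)e(\Delta)\Omega\rangle$ is positive, with weight $\|e(\Delta)\Omega\|^2$. The Riemann sums over finite partitions of $Z$ therefore have the form (\ref{mix}). They converge to the integral because the integrand is continuous on the compact space $Z$.

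For the converse, take $\Gamma=G(M)$ and form a tensor product of matrix algebras as follows. For each $j\notin D$, include one copy of the $j$th algebra, on which $\Gamma$ acts trivially. For each $i\in D$, include one copy of the $i$th algebra for every coset $\phi\,G(M\setminus K_i)$, and let $\Gamma$ permute these copies. Let $\mathcal A(K)$ be generated by the identity, by the copies whose coset has $\phi K_i\subset K$, and by those factors $j\notin D$ for which $\phi K_j\subset K$ for some $\phi\in G(M)$.

These algebras grow with $K$ and are covariant. They are localized: if $\psi\in G(M\setminus K)$ and $\phi K_i\subset K$, then $\phi^{-1}\psi\phi\in G(M\setminus K_i)$, so $\psi$ fixes the coset. Disjoint regions share no factor, and so their algebras commute. For $i\in D$ this is because $\phi K_i$ is non-empty. For $j\notin D$ it is because $\phi K_j\cap\phi'K_j=\emptyset$ would make $\phi^{-1}\phi'$ displace $K_j$.

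Finally, give the factors $j\notin D$ the state $\tau_z$, give every copy of the $i$th algebra the state $\sigma_{i,z}$, and mix these product states with weights $p_z$. The result is invariant and restricts to (\ref{mix}) at the identity cosets. Its Gelfand--Naimark--Segal representation is the required theory.
\end{proof}

On a manifold $\mathbb R\times Y$, every compact set is displaced by a translation along $\mathbb R$, cut off far away. The manifold of every globally hyperbolic spacetime has this form (Bernal \& S\'anchez, 2003). \emph{On such a manifold, an empty state of a local theory contains no entanglement between disjoint compact regions}, and so violates no Bell inequality between them.\footnote{Commutativity for all disjoint regions is a strong assumption in spacetime, but for two regions the proof needs little of it. Suppose that $M$ is connected, that $K$ lies in a coordinate ball, and that $L$ has interior points. Some $\phi\in G(M)$ then carries $K$ into $L$. It is therefore enough that $\mathcal A(K)$ commute with $\mathcal A(L)$, which the question of their entanglement presupposes.}

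The other alternative also occurs. Consider a space with two handles, $(S^1\times S^2)\#(S^1\times S^2)$, and let $K_i$ consist of a circle and a sphere crossing once in the $i$th handle. Isotopy preserves intersection numbers modulo two, so neither region is displaceable, and the two can share a maximally entangled pair. Meschini and Lehto's expectation that invariance is compatible with quantum correlations is thus correct, but the carriers of these correlations are topological features and never points.

\section{Around the closed loop}\label{CL}
The model for the proposed test was parallel transport round a closed loop, which reveals curvature in general relativity. We can now find what it reveals in an empty state.

Let $\dim M\ge3$. By an \emph{invariant measure on connections} we mean a finite complex measure $\nu$ on a space $X$, invariant under an action of $G(M)$, together with a measurable holonomy $h(a):X\to U(N)$ for each oriented, smoothly embedded arc $a$. We require that
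\[
h(\phi a)=h(a)\circ\phi^{-1},\qquad h(ab)=h(a)h(b),
\]
the latter whenever $a$ followed by $b$ is again such an arc. The invariant generalized measures of Baez (1994, Section~3) on a trivial bundle are examples.

The Wilson loop of an oriented smooth knot $k$, cut into two arcs $a$ and $b$, is $W(k)=\operatorname{tr}h(a)h(b)$. It does not depend on the cut. To a link with components $k_1,\dots,k_n$ one assigns the number
\[
\mathcal L(k_1,\dots,k_n)=\int W(k_1)\cdots W(k_n)\,\mathrm d\nu .
\]

\begin{theorem}\label{T5}
The number $\mathcal L$ depends only on the free homotopy classes of the components. If $M$ is simply connected, the link invariants obtained in this way are exactly the functions
\begin{equation}\label{links}
\mathcal L(k_1,\dots,k_n)=\sum_{j=0}^N\nu_j\,j^{\,n},\qquad\nu_j\in\mathbb C .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\nu\ne0$. The normalized total variation $\mu$ of $\nu$ is an invariant probability measure, and $\mathrm d\nu/\mathrm d\mu$ is an invariant function. The group $G(M)$ acts unitarily on $L^2(\mu)$, where $P$ is the conditional expectation onto the invariant functions. The entries of $h(a)$, as multiplication operators, are localized in $a$. Writing $w_k=PW(k)$, we obtain from (\ref{law})
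\begin{equation}\label{prod}
\mathcal L(k_1,\dots,k_n)=\int w_{k_1}\cdots w_{k_n}\,\mathrm d\nu .
\end{equation}

\emph{Crossings.} If $k$ is cut at $x$ and $y$ into arcs $a$ and $b$, then (\ref{markov}) gives
\[
E(W(k))=\sum_{r,s}P\,h(a)_{rs}\,P_{M\setminus\{x,y\}}\,h(b)_{sr}\,P .
\]
The right side is unchanged when $a$ alone is replaced by $\phi a$ with $\phi\in G(M\setminus\{x,y\})$, because the projections on either side of $h(a)_{rs}$ absorb $\pi(\phi)^{\pm1}$. Every crossing change is such a replacement: put one strand in $a$ and the other in $b$, and let $\phi$ push the first across the second inside a small ball that avoids $x$ and $y$. By general position, freely homotopic knots differ by ambient isotopies and crossing changes. Hence $w_k$ depends only on the free homotopy class of $k$, which proves the first claim.

\emph{Integrality.} If $M$ is simply connected, all the $w_k$ equal a single function $c$, with $|c|\le N$. Choose points $x_1,\dots,x_m$ and, for $i\ne j$, arcs $a_{ij}$ from $x_i$ to $x_j$ that meet one another only at common endpoints. Arrange that every incoming arc at a point continues smoothly into every outgoing one. To do so, use in a chart at each point the curves $t\mapsto(t,se^{-1/|t|},0,\dots,0)$ with distinct values of $s$, incoming for $t\le0$ and outgoing for $t\ge0$, and join these ends in general position. Every cycle of $q\ge3$ distinct indices then traces a smooth knot.

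Let $R_m$ be the random $mN\times mN$ matrix with off-diagonal blocks $h(a_{ij})/m$ and zero diagonal blocks. Then $\operatorname{Tr}R_m^*R_m\le N$, and for $q\ge3$
\[
\operatorname{Tr}R_m^q-c=m^{-q}\sum_I(T_I-c).
\]
Here $I$ runs over the $q$-tuples of indices, $|T_I|\le N$, and $T_I$ is a Wilson loop when the indices are distinct. If all $2q$ indices of $I$ and $J$ are distinct, the two knots are disjoint, and (\ref{law}) makes $T_I-c$ orthogonal to $T_J-c$ in $L^2(\mu)$. The other pairs form a fraction at most $\binom{2q}{2}/m$ of the total. Thus $\operatorname{Tr}R_m^q\to c$ in $L^2(\mu)$. Along a subsequence, the convergence holds almost everywhere for all $q\ge3$ at once.

Fix a point of $X$ at which it holds. List the eigenvalues of $R_m$ by decreasing modulus, followed by zeros. By Schur's inequality their squared moduli sum to at most $N$, so the $r$th has modulus at most $\sqrt{N/r}$. Along a further subsequence the $r$th eigenvalue converges to some $\lambda_r$ for every $r$. Fatou's lemma and dominated convergence give
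\[
\sum_r|\lambda_r|^2\le N,\qquad\sum_r\lambda_r^q=c\quad(q\ge3).
\]
The meromorphic functions $\sum_r\lambda_r^3/(1-\lambda_rz)$ and $c/(1-z)$ thus have the same Taylor series at the origin, and so coincide. The first has a pole at the reciprocal of each non-zero $\lambda_r$. Every non-zero $\lambda_r$ therefore equals $1$, and $c$ is their number, which is at most $N$. Equation (\ref{prod}) becomes (\ref{links}), with $\nu_j=\nu\{c=j\}$.

\emph{Existence.} Regard arcs as currents, that is, as functionals on smooth one-forms. Let $X$ be the compact group of characters $\chi$ of the discrete additive group that they generate. Its normalized Haar measure is invariant under $G(M)$.\footnote{The characters $a\mapsto\exp(i\int_a\theta)$ given by smooth real one-forms $\theta$ separate currents, and so are dense in $X$. These examples are therefore generalized measures in Baez's sense.} Put $h(a)=1_j\oplus\chi(a)1_{N-j}$, so that $W(k)=j+(N-j)\chi(k)$. A non-empty sum of disjoint knots is a non-zero current, on which $\chi$ averages to zero. Hence $\mathcal L=j^{\,n}$. A disjoint union of these spaces with weights $\nu_j$ yields (\ref{links}).
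\end{proof}

Sawin's result excluded the invariants of one theory. Theorem~\ref{T5} excludes every invariant that can tell a trefoil from a circle, or two linked rings from two separate ones.\footnote{Knot-dependent constructions have been put forward in the real-analytic setting (Ashtekar \& Lewandowski, 1995), where hole diffeomorphisms do not exist. The theorem shows that they have no smooth counterpart. It does not treat loops with corners or intersections, which form the rest of Baez's problem.}

The limits of these conclusions should be kept in view. They concern quantities localized on the manifold, which is what the test of the geometric ether called for. Quantities located relative to a metric, a lattice or a spin network lie outside them. Such are the correlations that decay with lattice distance in Lehto, Nielsen, and Ninomiya (1986), and the entanglement between the nodes of a Bell network (Bayta\c{s}, 2025). In those cases something occupies the manifold and supplies the locations. Nor do the theorems speak of a theory with no manifold at all, which is what Meschini and Lehto ultimately seek. They do constrain such a theory: if it yields a smooth manifold whose points are all alike, it cannot also yield entanglement between those points, or a memory of their travels that is visible at a distance.

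\section*{References}
\begin{enumerate}
\item Ashtekar, A., \& Lewandowski, J.\ (1995). Projective techniques and functional integration for gauge theories. \emph{Journal of Mathematical Physics}, \emph{36}, 2170--2191, arXiv:gr-qc/9411046.

\item Baez, J.\ C.\ (1993). Diffeomorphism-invariant generalized measures on the space of connections modulo gauge transformations. arXiv:hep-th/9305045.

\item Baez, J.\ C.\ (1994). Knots and quantum gravity: Progress and prospects. arXiv:gr-qc/9410018.

\item Banyaga, A.\ (1997). \emph{The structure of classical diffeomorphism groups}. Dordrecht: Kluwer.

\item Bayta\c{s}, B.\ (2025). A class of entangled and diffeomorphism-invariant states in loop quantum gravity: Bell-network states. arXiv:2512.21145.

\item Bernal, A.\ N., \& S\'anchez, M.\ (2003). On smooth Cauchy hypersurfaces and Geroch's splitting theorem. \emph{Communications in Mathematical Physics}, \emph{243}, 461--470.

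\item Bravyi, S., \& Terhal, B.\ (2009). A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes. \emph{New Journal of Physics}, \emph{11}, 043029.

\item de Finetti, B.\ (1937). La pr\'evision: ses lois logiques, ses sources subjectives. \emph{Annales de l'Institut Henri Poincar\'e}, \emph{7}, 1--68.

\item Dudko, A., \& Medynets, K.\ (2013). On characters of inductive limits of symmetric groups. \emph{Journal of Functional Analysis}, \emph{264}, 1565--1598, arXiv:1105.6325.

\item Fewster, C.\ J., \& Verch, R.\ (2012). Dynamical locality and covariance: What makes a physical theory the same in all spacetimes? \emph{Annales Henri Poincar\'e}, \emph{13}, 1613--1674, arXiv:1106.4785.

\item Fredenhagen, K., \& Haag, R.\ (1987). Generally covariant quantum field theory and scaling limits. \emph{Communications in Mathematical Physics}, \emph{108}, 91--115.

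\item Friedman, J.\ L., \& Sorkin, R.\ D.\ (1980). Spin 1/2 from gravity. \emph{Physical Review Letters}, \emph{44}, 1100--1103.

\item Goldin, G.\ A., Menikoff, R., \& Sharp, D.\ H.\ (1980). Particle statistics from induced representations of a local current group. \emph{Journal of Mathematical Physics}, \emph{21}, 650--664.

\item Kabel, V., de la Hamette, A.-C., Apadula, L., Cepollaro, C., Gomes, H., Butterfield, J., \& Brukner, \v{C}.\ (2024). Identification is pointless: Quantum coordinates, localisation of events, and the quantum hole argument. arXiv:2402.10267.

\item Kallenberg, O.\ (2005). \emph{Probabilistic symmetries and invariance principles}. New York: Springer.

\item Kitaev, A.\ Yu.\ (2003). Fault-tolerant quantum computation by anyons. \emph{Annals of Physics}, \emph{303}, 2--30.

\item K\"ostler, C.\ (2010). A noncommutative extended de Finetti theorem. \emph{Journal of Functional Analysis}, \emph{258}, 1073--1120, arXiv:0806.3621.

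\item K\"ostler, C., Krishnan, A., \& Wills, S.\ J.\ (2020). Markovianity and the Thompson monoid $F^+$. arXiv:2009.14811.

\item Lehto, M., Nielsen, H.\ B., \& Ninomiya, M.\ (1986). Pregeometric quantum lattice: A general discussion. \emph{Nuclear Physics B}, \emph{272}, 213--227.

\item Lewandowski, J., Oko{\l}\'ow, A., Sahlmann, H., \& Thiemann, T.\ (2006). Uniqueness of diffeomorphism invariant states on holonomy--flux algebras. \emph{Communications in Mathematical Physics}, \emph{267}, 703--733.

\item Meschini, D., \& Lehto, M.\ (2006). Is empty spacetime a physical thing? \emph{Foundations of Physics}, \emph{36}, 1193--1216, arXiv:gr-qc/0506068.

\item Nelson, E.\ (1973). Construction of quantum fields from Markoff fields. \emph{Journal of Functional Analysis}, \emph{12}, 97--112.

\item St{\o}rmer, E.\ (1969). Symmetric states of infinite tensor products of $C^*$-algebras. \emph{Journal of Functional Analysis}, \emph{3}, 48--68.

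\item Thompson's group factor and the von Neumann--Day problem (2026). Preprint, arXiv:2612.20580.

\item Tsirelson, B.\ (2004). Nonclassical stochastic flows and continuous products. \emph{Probability Surveys}, \emph{1}, 173--298.

\item Vershik, A.\ M., Gel'fand, I.\ M., \& Graev, M.\ I.\ (1975). Representations of the group of diffeomorphisms. \emph{Russian Mathematical Surveys}, \emph{30}(6), 1--50.
\end{enumerate}

\end{document}
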